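\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of regularity for unbounded spin systems\\ on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real-valued spins with pair interactions on an arbitrary countable set, under the assumption that the single-site measure integrates $e^{a|u|^n}$ for some $a>0$ and $n>2$. Panagiotis and Veitch \cite{PV} proved that the marginals of the finite-volume Gibbs measures have bounded densities with respect to a product measure, with explicit dependence on the boundary conditions and the temperature. Their proof explores a random cluster of large spins and compares it with a branching process. We give a short and elementary proof of the full statement. We condition on the value of the marginal, resample a deterministic set of spins selected by their conditional moments, and apply Jensen's inequality. The argument yields explicit constants, removes a logarithmic condition on the interactions, and also covers the case $n=2$.
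\end{abstract}

\section{Introduction}

This paper concerns systems of real-valued spins that interact in pairs. The basic example is the probability measure on $\R^\Lambda$ proportional to
\[
\exp\Big(\beta\sum_{\{x,y\}\in E}\varphi_x\varphi_y\Big)\prod_{x\in\Lambda}\dd\rho(\varphi_x),
\]
where $(\Lambda,E)$ is a finite graph, $\beta\geq0$, and $\rho$ is a measure on $\R$ called the \emph{single-site measure}. Taking $\rho=\delta_{-1}+\delta_1$ gives the Ising model. Taking $\dd\rho(u)=e^{-P(u)}\dd u$ for a suitable polynomial $P$ gives the $P(\varphi)$ models, among them the $\varphi^4$ model. With general interactions $J$ and boundary conditions $\xi$, the measure is denoted by $\nu^\xi_{\Lambda,\beta,\rho,J}$ and is defined in Section~\ref{sec:model}.

When the spins are unbounded, passing to infinite volume requires bounds that are uniform in $\Lambda$. A \emph{regularity estimate} provides them by comparing the marginals of $\nu^\xi_{\Lambda,\beta,\rho,J}$ with a product measure. On $\mathbb{Z}^d$, such estimates go back to Ruelle \cite{Ruelle70,Ruelle76} and to Lebowitz and Presutti \cite{LP}, and their method was carried over to transitive graphs of polynomial growth in \cite{GPPS}. For particle systems in the continuum, Rebenko \cite{Rebenko} gave another proof of Ruelle's bounds, under stronger assumptions, by means of an expansion. A different line of work derives tightness and moment bounds from one-site estimates; see \cite{KKP} and the references given there.

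Panagiotis and Veitch \cite{PV} recently obtained regularity estimates that need no assumption on the geometry and allow rapidly growing boundary conditions. These have since been used to study sharpness of the phase transition \cite{PV2,GKPPS}. The effect of $\xi$ on the spin at $x$ is measured by a number $A(x,\Lambda,\xi,C)\geq1$, whose definition we recall in Section~\ref{sec:A}. Our purpose is to give a short proof of their main theorem.

To state it, fix $a>0$ and $n>2$, and suppose that
\begin{equation}\label{eq:tails}
0<\int_\R e^{a|u|^n}\,\dd\rho(u)<\infty.
\end{equation}
The interactions are real numbers $(J_{x,y})_{x,y\in V}$ of either sign, indexed by a countable set $V$ and subject to two conditions.
\begin{enumerate}
\item[\textbf{(C1)}] The matrix $J$ is symmetric.
\item[\textbf{(C2)}] For some $f:\R\to[1,\infty)$ and $M_f>0$, we have $\sup_{x\in V}\sum_{y\in V}|J_{x,y}|f(J_{x,y})\leq M_f$.
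\end{enumerate}
We set $\dd\rho_{a/2}(u)=e^{\frac a2|u|^n}\dd\rho(u)$. Under $\nu^0_{\Lambda',0,\rho_{a/2},0}$, the spins in $\Lambda'$ are independent with law proportional to $\rho_{a/2}$. Inequalities such as \eqref{eq:main} below compare densities with respect to $\rho^{\otimes\Lambda'}$ at the point $\psi$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:tails}, \textup{(C1)} and \textup{(C2)}. There are positive constants $C_1,C_2,\tilde C_1,\tilde C_2$, determined by $M_f$ and the data $(\rho,a,n)$ of \eqref{eq:tails}, for which the following holds. Let $\beta\geq0$ and put
\[
C=C_1\beta^{\frac1{n-2}}+C_2\geq1,\qquad \tilde C=\tilde C_1\beta^{\frac n{n-2}}+\tilde C_2.
\]
If $\Lambda'\subset\Lambda$ are finite subsets of $V$, and $\xi\in\R^V$ satisfies $\sum_{y\in V}|J_{x,y}\xi_y|<\infty$ for each $x\in\Lambda$, then for every $\psi\in\R^{\Lambda'}$,
\begin{equation}\label{eq:main}
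\dd\nu^\xi_{\Lambda,\beta,\rho,J}[\varphi|_{\Lambda'}=\psi]
\leq\Big(\prod_{x\in\Lambda'}e^{\tilde C A(x,\Lambda,\xi,C)^n}\Big)\,\dd\nu^0_{\Lambda',0,\rho_{a/2},0}[\psi].
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{PV} with one hypothesis removed. There, $f$ must also satisfy $f(t)\geq\log(|t|^{-1})^{1/n}$ near $0$, whereas we may take $f\equiv1$. Thus any symmetric $J$ with $\sup_x\sum_y|J_{x,y}|<\infty$ is allowed. The proof also shows that the factor $e^{\frac a2|u|^n}$ in the reference measure can be replaced by the exponential of a quadratic expression; see Remark~\ref{rem:quadratic}.

Let us describe the argument and compare it with that of \cite{PV}, the only earlier proof known to us. Both proofs replace the spins in $\Lambda'$, and some large spins outside $\Lambda'$, by moderate ones, and pay for the change in energy with the tails of $\rho$. We take this idea, which is in the spirit of Ruelle's method, from \cite{PV}. In that paper, the set of replaced spins is a cluster grown from $\Lambda'$, with thresholds that depend on the walk used to reach each vertex. The energy is bounded edge by edge, in five cases. Since the cluster is random, one must then sum over its possible generations, and this is done by domination by a branching process, a formula for the total progeny and a large deviation bound.

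We instead condition on $\varphi|_{\Lambda'}=\psi$ and call a vertex large when the conditional \emph{moment} of its spin is large. The large vertices then form a single deterministic set, so there is no sum over sets to control, and we never need to know its size or shape. The remaining spins are small only on average. This is enough, because Jensen's inequality bounds the logarithm of the density in terms of the \emph{expected} change in energy. That step is a form of the classical Gibbs--Bogoliubov inequality for a ratio of partition functions.

Theorem~\ref{thm:main} gives tightness whenever $\sup_\Lambda A(x,\Lambda,\xi,C)<\infty$ for every $x$. For nearest-neighbour interactions, this permits $|\xi_z|\leq K^{(n-1)^{d(o,z)}}$, where $K$ is a constant, $o$ is a fixed vertex and $d$ is the graph distance. We refer to \cite{PV} for this application, and for further results on the plus measure and stochastic domination that we do not revisit.

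\subsection{Paper organisation}
Section~\ref{sec:prelim} contains the definitions and the one property of $A$ that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:related}, which is not needed for the main theorem, treats the case $n=2$ and two other variants.

\section{Definitions and preliminaries}\label{sec:prelim}

Throughout the paper, $\Lambda\subset V$ is finite and $\xi$ is as in Theorem~\ref{thm:main}. The definitions in this section are those of \cite{PV}.

\subsection{Definition of the model}\label{sec:model}

The boundary conditions act on $x\in\Lambda$ through the field $h_x=\sum_{z\in V\setminus\Lambda}J_{x,z}\xi_z$.

\begin{definition}
The Hamiltonian of a configuration $\varphi\in\R^\Lambda$ is
\begin{equation}\label{eq:H}
H(\varphi)=-\sum_{\{x,y\}\subset\Lambda}J_{x,y}\varphi_x\varphi_y-\sum_{x\in\Lambda}h_x\varphi_x.
\end{equation}
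With $Z=\int e^{-\beta H}\,\dd\rho^{\otimes\Lambda}$, the finite-volume Gibbs measure is
\[
\dd\nu^\xi_{\Lambda,\beta,\rho,J}[\varphi]=\frac1Z\,e^{-\beta H(\varphi)}\prod_{x\in\Lambda}\dd\rho(\varphi_x).
\]
\end{definition}

The first sum in \eqref{eq:H} runs over unordered pairs, and it makes no difference below whether terms with $x=y$ are included. For $T\subset\Lambda$, we write $H_T$ for the sum of those terms of $H$ that involve at least one vertex of $T$.

\subsection{Definition of \texorpdfstring{$A(x,\Lambda)$}{A(x,Lambda)}}\label{sec:A}

A \emph{walk from $x$} is a sequence $x=x_0,x_1,\dots,x_\ell$ of vertices of $\Lambda$, with $\ell\geq0$ and $J_{x_{i-1},x_i}\neq0$ for $1\leq i\leq\ell$. For $y\in\Lambda$, put $w_y=\sum_{z\in V\setminus\Lambda}|J_{y,z}|f(J_{y,z})$. Given $C\geq1$ and $x\in\Lambda$, the number $A_x=A(x,\Lambda,\xi,C)$ is the least $A\geq1$ for which every walk from $x$ satisfies
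\begin{equation}\label{eq:A}
|h_{x_\ell}|\leq C\,w_{x_\ell}\,A^{(n-1)^{\ell+1}}\prod_{i=1}^{\ell}f(J_{x_{i-1},x_i})^{(n-1)^{\ell+1-i}}.
\end{equation}
It is finite because $\Lambda$ is finite, $f\geq1$, and $h_y=0$ whenever $w_y=0$.

The definition enters our proof only through the next inequality. It comes from summing the one-step case of \cite[Lemma 2.4]{PV}, whose proof we include.

\begin{lemma}\label{lem:A}
For every $x\in\Lambda$,
\[
|h_x|+\sum_{y\in\Lambda}|J_{x,y}|\,CA_y\leq M_f\,CA_x^{n-1}.
\]
\end{lemma}

\begin{proof}
The walk of length $0$ gives $|h_x|\leq Cw_xA_x^{n-1}$. Now let $y\in\Lambda$ with $J_{x,y}\neq0$. If $y_0,\dots,y_\ell$ is a walk from $y$, then $x,y_0,\dots,y_\ell$ is a walk from $x$, for which \eqref{eq:A} reads
\[
|h_{y_\ell}|\leq C\,w_{y_\ell}\big(A_x^{n-1}f(J_{x,y})\big)^{(n-1)^{\ell+1}}\prod_{i=1}^{\ell}f(J_{y_{i-1},y_i})^{(n-1)^{\ell+1-i}}.
\]
Hence $A_y\leq A_x^{n-1}f(J_{x,y})$, by minimality of $A_y$. The left-hand side in the lemma is therefore at most $CA_x^{n-1}\sum_{y\in V}|J_{x,y}|f(J_{x,y})$, and we conclude by (C2).
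\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first bound the expected energy of a set of spins when all other spins have small second moments. For a random variable $X$, we write $\|X\|_p=\E[|X|^p]^{1/p}$.

\begin{lemma}\label{lem:energy}
Let $T\subset\Lambda$, and let $\sigma$ be a random element of $\R^\Lambda$ with $\|\sigma_x\|_2\leq s_x$ for $x\in T$ and $\|\sigma_y\|_2\leq CA_y$ for $y\in\Lambda\setminus T$. Then
\[
\E|H_T(\sigma)|\leq M_f\sum_{x\in T}\big(s_x^2+CA_x^{n-1}s_x\big).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\E|H_T(\sigma)|\leq\sum_{x,y\in T}|J_{x,y}|s_xs_y+\sum_{x\in T}s_x\Big(|h_x|+\sum_{y\in\Lambda\setminus T}|J_{x,y}|\,CA_y\Big).
\]
The first sum is at most $M_f\sum_{x\in T}s_x^2$, by $s_xs_y\leq(s_x^2+s_y^2)/2$, (C1) and (C2). Lemma~\ref{lem:A} bounds the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
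Multiplying $\rho$ by a constant changes neither side of \eqref{eq:main}, so we assume that $\rho(\R)=1$. Define $r\geq0$ and $C$ by
\begin{equation}\label{eq:constants}
e^{ar^n}=\int_\R e^{a|u|^n}\,\dd\rho(u),\qquad C=\Big(\frac{8\beta M_f}{a}\Big)^{\frac1{n-2}}+2r+1.
\end{equation}
By Jensen's inequality, $\int|u|^n\,\dd\rho(u)\leq r^n$.

Fix $\psi\in\R^{\Lambda'}$. The density that we have to bound is
\[
g=\frac1Z\int e^{-\beta H(\varphi)}\prod_{x\in\Lambda\setminus\Lambda'}\dd\rho(\varphi_x),\qquad\text{where }\varphi|_{\Lambda'}=\psi.
\]
Let $\varphi$ be a random configuration with the corresponding conditional law: it equals $\psi$ on $\Lambda'$, and its other spins have density $e^{-\beta H(\varphi)}/(Zg)$ with respect to $\rho^{\otimes(\Lambda\setminus\Lambda')}$. Since $H$ is quadratic and $n>2$, the numbers $Z$ and $g$ and all moments of $\varphi$ are finite. Set
\[
m_x=\|\varphi_x\|_n,\qquad L=\{x\in\Lambda\setminus\Lambda':m_x>CA_x\},\qquad T=\Lambda'\cup L.
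\]
The sets $L$ and $T$ depend on $\psi$, but they are not random. Let $\tilde\varphi$ be obtained from $\varphi$ by replacing the spins in $T$ with samples from $\rho$, independent of each other and of $\varphi$.

The random spins now in play are those of $\tilde\varphi$ together with $(\varphi_x)_{x\in L}$. Their joint density with respect to a product of copies of $\rho$ is $e^{-\beta H(\varphi)}/(Zg)$. Therefore
\begin{equation}\label{eq:identity}
\E\Big[e^{\beta H(\varphi)-\beta H(\tilde\varphi)+a\sum_{x\in L}|\varphi_x|^n}\Big]
=\frac1{Zg}\Big(\int e^{-\beta H}\,\dd\rho^{\otimes\Lambda}\Big)\Big(\int e^{a|u|^n}\dd\rho(u)\Big)^{|L|}
=\frac{e^{ar^n|L|}}{g}.
\end{equation}
Jensen's inequality turns this into
\begin{equation}\label{eq:Jensen}
\log g\leq\beta\,\E\big[H(\tilde\varphi)-H(\varphi)\big]-a\sum_{x\in L}(m_x^n-r^n).
\end{equation}

The two configurations agree outside $T$, so we may replace $H$ by $H_T$ in \eqref{eq:Jensen}. By the definition of $L$, and because $r\leq C$, both satisfy the hypotheses of Lemma~\ref{lem:energy} with $s_x=\max\{m_x,CA_x\}$. As $s_x\geq CA_x\geq C$, each of $s_x^2$ and $CA_x^{n-1}s_x$ is at most $C^{2-n}s_x^n$. Hence
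\begin{equation}\label{eq:cost}
\beta\,\E\big[H(\tilde\varphi)-H(\varphi)\big]\leq\frac{4\beta M_f}{C^{n-2}}\sum_{x\in T}s_x^n\leq\frac a2\sum_{x\in T}s_x^n.
\end{equation}
Insert this into \eqref{eq:Jensen}. A vertex $x\in L$ has $s_x=m_x\geq2r$, so its total contribution is $ar^n-\frac a2m_x^n\leq0$. A vertex $x\in\Lambda'$ has $m_x=|\psi_x|$. We conclude that
\begin{equation}\label{eq:density}
\log g\leq\frac a2\sum_{x\in\Lambda'}\max\{|\psi_x|,CA_x\}^n\leq\frac a2\sum_{x\in\Lambda'}\big(|\psi_x|^n+C^nA_x^n\big).
\end{equation}

Finally, $\nu^0_{\Lambda',0,\rho_{a/2},0}$ has density $\prod_{x\in\Lambda'}\big(e^{\frac a2|\psi_x|^n}/\rho_{a/2}(\R)\big)$, and $\rho_{a/2}(\R)\leq e^{ar^n}\leq e^{\frac a2C^n}$. Since $A_x\geq1$, inequality \eqref{eq:density} gives \eqref{eq:main} for every $\tilde C\geq aC^n$. By \eqref{eq:constants}, we may take $C_1=(8M_f/a)^{1/(n-2)}$, $C_2=2r+1$ and $\tilde C_i=2^{n-1}aC_i^n$ for $i=1,2$.
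\end{proof}

\begin{remark}\label{rem:quadratic}
One can instead apply Lemma~\ref{lem:energy} to $\varphi$ with $s_x=m_x$ and to $\tilde\varphi$ with $s_x=r$. This only lowers the contribution of each vertex, so the vertices of $L$ can still be discarded, and we obtain
\[
\log g\leq\beta M_f\sum_{x\in\Lambda'}\Big(\psi_x^2+r^2+CA_x^{n-1}(|\psi_x|+r)\Big).
\]
\end{remark}

\section{Regularity for related models}\label{sec:related}

The same proof works for $n=2$, provided $a$ is large compared with $\beta$. In this case, the definition of $A_x=A(x,\Lambda,\xi,C)$ in \cite{PV} involves a parameter $\lambda\geq1$, and condition \eqref{eq:A} is replaced by
\[
|h_{x_\ell}|\leq C\,w_{x_\ell}\,A\,\lambda^{\ell+1}\prod_{i=1}^{\ell}f(J_{x_{i-1},x_i}).
\]
The following is \cite[Theorem 4.1]{PV}, again without the logarithmic condition on $f$.

\begin{theorem}\label{thm:two}
Assume \textup{(C1)}, \textup{(C2)}, and \eqref{eq:tails} with $n=2$. There are constants $C\geq1$ and $\tilde C>0$, determined by $\rho$ and $a$, such that \eqref{eq:main} holds with $n=2$ whenever $\beta\geq0$ and $\lambda\geq1$ satisfy $4\beta M_f\lambda\leq a$.
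\end{theorem}

\begin{proof}
Normalise $\rho$, define $r$ as in \eqref{eq:constants}, and put $C=2r+1$ and $b_x=CA_x$. Extending walks by one step as before gives $A_y\leq\lambda A_xf(J_{x,y})$ when $J_{x,y}\neq0$, and the walk of length $0$ gives $|h_x|\leq Cw_x\lambda A_x$. Hence Lemmas~\ref{lem:A} and~\ref{lem:energy} hold with $\lambda A_x$ in place of $A_x^{n-1}$.

Since $\beta|H(\varphi)|\leq\sum_{x\in\Lambda}(\frac a4\varphi_x^2+\beta|h_x\varphi_x|)$, the quantities $Z$, $g$ and $m_x$ are finite, and \eqref{eq:Jensen} holds as before. We apply Lemma~\ref{lem:energy} as in Remark~\ref{rem:quadratic}, and then use $b_xm_x\leq m_x^2+b_x^2/4$ and $r\leq b_x/2$, to get
\[
\beta\,\E\big[H(\tilde\varphi)-H(\varphi)\big]\leq\frac a4\sum_{x\in T}\big(m_x^2+b_xm_x+r^2+b_xr\big)\leq\frac a4\sum_{x\in T}\big(2m_x^2+b_x^2\big).
\]
A vertex $x\in L$ contributes at most $\frac{3a}4m_x^2\leq a(m_x^2-r^2)$ to the right-hand side. Thus \eqref{eq:Jensen} yields $\log g\leq\sum_{x\in\Lambda'}(\frac a2\psi_x^2+\frac a4C^2A_x^2)$. As $\rho_{a/2}(\R)\leq e^{ar^2}\leq e^{aC^2/4}$, the theorem follows with $\tilde C=aC^2/2$.
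\end{proof}

\begin{remark}
Both theorems remain true if each vertex has its own single-site probability measure $\rho_x$, provided that $\int e^{a|u|^n}\dd\rho_x(u)\leq e^{ar^n}$ for a common $r$; compare \cite[Remark 4.2]{PV}. The spin at $x$ is then resampled from $\rho_x$, and the expectation in \eqref{eq:identity} is at most $e^{ar^n|L|}/g$, which is all that \eqref{eq:Jensen} requires.
\end{remark}

\begin{remark}
An extension to $k$-body interactions with $k<n$ is anticipated in \cite{PV}. For bounded boundary conditions, which can be absorbed into the couplings, only \eqref{eq:cost} needs a new justification. Let $H(\varphi)=-\sum_BJ_B\prod_{x\in B}\varphi_x$, where $B$ runs over the subsets of $\Lambda$ with $1\leq|B|\leq k$, and suppose that $\sum_{B\ni x}|J_B|\leq M$ for all $x$. Take $A_x=1$ and $C=(4\beta M/a)^{1/(n-k)}+2r+1$. If $B$ meets $T$, then H\"older's inequality gives $\E\prod_{x\in B}|\sigma_x|\leq\max_{x\in B\cap T}s_x^k$ for $\sigma\in\{\varphi,\tilde\varphi\}$. So the left-hand side of \eqref{eq:cost} is at most $2\beta M\sum_{x\in T}s_x^k\leq\frac a2\sum_{x\in T}s_x^n$, and \eqref{eq:density} follows.
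\end{remark}

\end{document}
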